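\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbH}{\mathbb H}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Cheridito--Nam theorem\\ on multidimensional subquadratic BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheridito and Nam that a multidimensional BSDE
$$
Y_t = \xi + \int_t^T f(s,Y_s,Z_s)\,ds - \int_t^T Z_s\,dW_s
$$
has a unique bounded solution if $\xi$ is bounded and $f$ is strictly subquadratic in $z$ and
satisfies a one-sided condition. The hypotheses and the explicit bound on $Y$ are unchanged.
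The proof consists of two applications of It\^o's formula and the existence theorem for
Lipschitz drivers. It needs no local solutions, no pasting, no change of measure and no result on
BMO-martingales. Its first step also provides the bounds in their
theorems on Markovian and projectable equations.
\end{abstract}

\section{Introduction}

The subject of this note is the BSDE
\begin{equation}\label{bsde}
Y_t = \xi + \int_t^T f(s,Y_s,Z_s)\,ds - \int_t^T Z_s\,dW_s
\end{equation}
for an $\R^d$-valued process $Y$ and an $\R^{d\times n}$-valued process $Z$, driven by an
$n$-dimensional Brownian motion $W$. Pardoux and Peng (1990) solved it for Lipschitz drivers, and
Kobylanski (2000) for drivers of quadratic growth in $z$ when $d=1$ and $\xi$ is bounded.
For $d>1$, quadratic equations are solvable if $\xi$ is small (Tevzadze, 2008), but not in
general (Frei and dos Reis, 2011). Cheridito and Nam (2015) found three classes that require no
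smallness. For two of them, the Markovian and the projectable equations, they reduced the problem to
existing results on FBSDEs and on scalar quadratic BSDEs. The third class, that of subquadratic
drivers, has no such reduction, and their Theorem 4.1 about it is our main concern.

The original proof finds a short time interval on which the Picard map preserves a ball in
$\bbS^\infty\times\bbH^\BMO$ and is a contraction there. It then bounds the local solution under a
new probability measure, constructed from a BMO-martingale, and pastes local solutions together.
Contraction and pasting are also the basis of Hu and Tang (2016) and Fan et al.\ (2025), who treat
diagonally and interactively quadratic drivers. A second approach starts from Lipschitz approximations of the
driver. Bahlali (2001) used it for slightly superlinear drivers and Briand and Elie (2013) for scalar
quadratic ones. Harter and Richou (2019), Song (2017) and Jackson and \v{Z}itkovi\'c (2022) carried
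it over to quadratic and subquadratic systems, under other hypotheses than those of Cheridito and Nam.
These last three papers are the closest to ours in strategy. They rely on Malliavin
calculus and on estimates for linear systems with unbounded coefficients.

In Section \ref{sec:sub} we also approximate, but we compare the approximate solutions directly on all of
$[0,T]$. A single submartingale bounds both $Y$ and the BMO-norm of $Z$. Once this bound is known,
the usual estimate for the difference of two solutions works in a weighted supremum norm, and it gives
convergence and uniqueness at the same time. The ingredients are familiar. The exponential transform
is that of Kobylanski (2000), and its use for systems is an instance of the Lyapunov functions of Xing and
\v{Z}itkovi\'c (2018). We apply it to essentially the process $e^{\alpha t}|Y_t|^2$ that Cheridito and Nam estimate.
Exponential weights are standard for Lipschitz drivers (El Karoui et al., 1997), and
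the norm of $\bbS^\infty\times\bbH^\BMO$ was used by Tevzadze (2008). Our contribution is the
observation that together they make the rest of the machinery unnecessary.

Sections \ref{sec:markov} and \ref{sec:proj} are complements that treat the other two classes. There we keep
the reductions of Cheridito and Nam, and the gain is smaller: the BMO-bounds all come from one lemma, and the
invariance of BMO under a change of measure is no longer needed.\\[2mm]
{\bf Notation:}\\
We fix $T>0$ and work with the augmented filtration $({\cal F}_t)$ of $W$. The letter $\tau$ stands
for a stopping time with values in $[0,T]$, and $\E_\tau$ for conditional expectation given ${\cal F}_\tau$.
Drivers are jointly measurable, predictable in $(s,\omega)$ and Borel in $(y,z)$. Vectors are
columns, $y^T$ is the transpose of $y$, and $|\cdot|$ is the Euclidean norm of a vector or matrix.
A solution of \eqref{bsde} consists of a continuous adapted $Y$ and a predictable $Z$ for which
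$\int_0^T(|f(s,Y_s,Z_s)|+|Z_s|^2)\,ds$ is a.s.\ finite and \eqref{bsde} holds. We call it
{\em bounded} if $Y$ is bounded. The spaces $\bbS^p$, $\bbH^2$ and $\bbH^\BMO$ are defined by the norms
\begin{gather*}
\|Y\|_{\bbS^p}=\Big\|\sup_{t\le T}|Y_t|\Big\|_p,\qquad
\|Z\|^2_{\bbH^2}=\E\int_0^T|Z_s|^2ds,\\
\|Z\|^2_\BMO=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z_s|^2ds\Big\|_\infty .
\end{gather*}
Apart from basic It\^o calculus, Section \ref{sec:sub} uses only the theorem of Pardoux and Peng (1990):
if $\xi\in L^2$, $f(\cdot,0,0)\in\bbH^2$ and $f$ is Lipschitz in $(y,z)$ uniformly in $(s,\omega)$,
then \eqref{bsde} has a solution in $\bbS^2\times\bbH^2$.

\section{BSDEs with subquadratic drivers}\label{sec:sub}

Let $C\ge0$ and $\eps\in(0,1)$ be constants and $\rho:\R_+\to\R_+$ a nondecreasing function.
The hypotheses of Cheridito and Nam are:
\begin{itemize}
\item[(B1)] $\xi$ is ${\cal F}_T$-measurable and $|\xi|\le C$
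\item[(B2)] $|f(s,y,z)|\le C\big(1+|y|+\rho(|y|)|z|^{2-\eps}\big)$
\item[(B3)] $|f(s,y,z)-f(s,y',z')|\le\rho(|y|\vee|y'|)\big(|y-y'|+(1+(|z|\vee|z'|)^{1-\eps})|z-z'|\big)$
\item[(B4)] $f=F+G$, where $y^TF(s,y,z)\le C|y|(1+|y|+|z|)$ and\\ $y^TG(s,y,z)\le|y^Tz|\,\rho(|y|)|z|$.
\end{itemize}

\begin{theorem}[Cheridito and Nam, 2015, Theorem 4.1]\label{thm:sub}
Under {\rm (B1)--(B4)}, the BSDE \eqref{bsde} has exactly one solution $(Y,Z)$ in
$\bbS^\infty\times\bbH^\BMO$. It satisfies
\begin{equation}\label{bound}
|Y_t|\le(C+1)\exp\Big(\frac{(C+1)^2}{2}(T-t)\Big).
\end{equation}
\end{theorem}

We first bound solutions a priori and then compare the solutions of two truncated equations.
Write $M\ge1$ for the right side of \eqref{bound} at $t=0$. All we need of (B4) is its consequence
\begin{equation}\label{oneside}
y^Tf(s,y,z)\le C|y|(1+|y|+|z|)+\rho(|y|)\,|y^Tz|\,(1+|z|).
\end{equation}

\begin{lemma}\label{lem:bound}
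Assume {\rm (B1)} and \eqref{oneside}. Then every bounded solution of \eqref{bsde} satisfies
\eqref{bound} and $\|Z\|^2_\BMO\le B$, where $B>0$ depends only on $C$, $\rho$ and $T$.
\end{lemma}

\begin{proof}
Put $\alpha=(C+1)^2$, $\delta=1/(4C^2+2)$ and $c=\rho(\|Y\|_{\bbS^\infty})$. By Young's inequality,
\begin{align*}
2C|y|&\le 2C^2+\tfrac12|y|^2,\\
2C|y||z|&\le(C^2+\tfrac12)|y|^2+(1-2\delta)|z|^2,\\
2c|y^Tz|(1+|z|)&\le 2c^2\delta^{-1}|y^Tz|^2+\delta(1+|z|^2).
\end{align*}
Since $2C^2+\delta\le\alpha(2C+1)$, these inequalities and \eqref{oneside} give
$$
2Y_t^Tf(t,Y_t,Z_t)\le\alpha(|Y_t|^2+2C+1)+(1-\delta)|Z_t|^2+2c^2\delta^{-1}|Y_t^TZ_t|^2 .
$$
Hence, by It\^o's formula, $X_t:=e^{\alpha t}(|Y_t|^2+2C+1)$ satisfies
\begin{equation}\label{X}
dX_t=b_t\,dt+2e^{\alpha t}Y_t^TZ_t\,dW_t,\qquad
b_t\ge e^{\alpha t}\big(\delta|Z_t|^2-2c^2\delta^{-1}|Y_t^TZ_t|^2\big),
\end{equation}
and $X_T\le\alpha e^{\alpha T}=M^2$. For $\lambda=1+c^2/\delta$, the drift of $e^{\lambda X_t}$ is therefore
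$$
\lambda e^{\lambda X_t}\big(b_t+2\lambda e^{2\alpha t}|Y_t^TZ_t|^2\big)\ge\delta|Z_t|^2 .
$$
As $X$ is bounded, localization followed by bounded and monotone convergence yields
\begin{equation}\label{key}
e^{\lambda X_\tau}+\delta\,\E_\tau\int_\tau^T|Z_s|^2ds\le\E_\tau e^{\lambda X_T}\le e^{\lambda M^2}.
\end{equation}
In particular, $e^{\alpha t}|Y_t|^2\le X_t\le M^2$, which is \eqref{bound}. It follows that $c\le\rho(M)$,
and so \eqref{key} gives $\|Z\|^2_\BMO\le B:=\delta^{-1}\exp\big((1+\rho(M)^2/\delta)M^2\big)$.
\end{proof}

Now assume (B1)--(B4). Set $f_\infty=f$, and for integers $k\ge M$,
$$
f_k(s,y,z)=\min\big\{1,\,(k+1-(|y|\vee|z|))^+\big\}\,f(s,y,z).
$$
The right side of \eqref{oneside} is nonnegative, so every $f_k$ satisfies \eqref{oneside}. If
$|y|\le M$, then $f_k$ and $f$ differ only where $|z|>k\ge1$. Thus (B2) gives, with
$K=C(1+M+\rho(M))$ and $\infty^{-\eps}:=0$,
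\begin{equation}\label{error}
|f_k(s,y,z)-f(s,y,z)|\le Kk^{-\eps}|z|^2\qquad\mbox{for }|y|\le M.
\end{equation}

\begin{lemma}\label{lem:compare}
There is a constant $L$ with the following property. If $M\le k\le l\le\infty$, and $(Y,Z)$ and
$(Y',Z')$ are bounded solutions of \eqref{bsde} with drivers $f_k$ and $f_l$, then
$$
\|Y-Y'\|^2_{\bbS^\infty}+\|Z-Z'\|^2_\BMO\le Lk^{-\eps}.
$$
\end{lemma}

\begin{proof}
Let $\Delta Y=Y-Y'$, $\Delta Z=Z-Z'$, $\Delta f_s=f_k(s,Y_s,Z_s)-f_l(s,Y'_s,Z'_s)$ and
$S=|Z|\vee|Z'|$. By Lemma \ref{lem:bound}, $|Y|$ and $|Y'|$ are at most $M$, and
$\E_\tau\int_\tau^TS_s^2\,ds\le2B$. With $c=\rho(M)$, we get from (B3) and \eqref{error}
$$
|\Delta f|\le c|\Delta Y|+c(1+S^{1-\eps})|\Delta Z|+2Kk^{-\eps}S^2 .
$$
Because $\eps>0$, there is a $\beta\ge0$, independent of $k$ and $l$, such that
$$
2c+2c^2(1+x^{1-\eps})^2\le\beta+\frac{x^2}{4B}\qquad\mbox{for all }x\ge0 .
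$$
Young's inequality and $|\Delta Y|\le2M$ then give
$$
2\Delta Y^T\Delta f\le\Big(\beta+\frac{S^2}{4B}\Big)|\Delta Y|^2+\frac12|\Delta Z|^2+8MKk^{-\eps}S^2 .
$$
Let $u=\|\sup_te^{\beta t}|\Delta Y_t|^2\|_\infty<\infty$ and apply It\^o's formula to
$e^{\beta t}|\Delta Y_t|^2$. The stochastic integral is a martingale, since $\Delta Y$ is bounded and
$\Delta Z\in\bbH^2$. The terms containing the factor $\beta$ cancel, and $\Delta Y_T=0$. So
\begin{align*}
e^{\beta\tau}|\Delta Y_\tau|^2+\frac12\E_\tau\int_\tau^T|\Delta Z_s|^2ds
&\le\Big(\frac{u}{4B}+8MKe^{\beta T}k^{-\eps}\Big)\E_\tau\int_\tau^TS_s^2\,ds\\
&\le\frac u2+\eta,
\end{align*}
where $\eta=16BMKe^{\beta T}k^{-\eps}$. As $\Delta Y$ is continuous, this implies $u\le u/2+\eta$.
Hence $\|\Delta Y\|^2_{\bbS^\infty}\le u\le2\eta$, and then $\|\Delta Z\|^2_\BMO\le4\eta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:sub}}\\
Uniqueness is the case $k=l=\infty$ of Lemma \ref{lem:compare}.

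For finite $k$, the driver $f_k$ is bounded and uniformly Lipschitz in $(y,z)$, because $f$ has these
properties on the support of the Lipschitz cut-off. By the theorem of Pardoux and Peng, the corresponding BSDE has a
solution $(Y^k,Z^k)\in\bbS^2\times\bbH^2$, and
$Y^k_t=\E_t[\xi+\int_t^Tf_k(s,Y^k_s,Z^k_s)\,ds]$ is bounded. By Lemma \ref{lem:compare}, $(Y^k,Z^k)$
converges in $\bbS^\infty\times\bbH^2$ to a pair $(Y,Z)$, and $|Y|\le M$ by Lemma \ref{lem:bound}.
From \eqref{error}, (B3) and $x^{1-\eps}\le1+x$ we obtain
\begin{multline*}
\E\int_0^T|f_k(s,Y^k_s,Z^k_s)-f(s,Y_s,Z_s)|\,ds\le KBk^{-\eps}+\rho(M)T\|Y^k-Y\|_{\bbS^\infty}\\
+\rho(M)\big\|2+|Z^k|+|Z|\big\|_{\bbH^2}\|Z^k-Z\|_{\bbH^2}\longrightarrow0 .
\end{multline*}
So $(Y,Z)$ is a bounded solution of \eqref{bsde}. By Lemma \ref{lem:bound}, it satisfies \eqref{bound}
and $Z\in\bbH^\BMO$. \qed

\begin{remark}
The proof gives slightly more than was stated. Uniqueness holds among all bounded solutions, and the
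truncated solutions converge in $\bbS^\infty\times\bbH^\BMO$ at the rate $k^{-\eps/2}$. Also, the powers
$x^{2-\eps}$ in (B2) and $x^{1-\eps}$ in (B3) can be replaced by $x\kappa(x)$ and $\kappa(x)$ for any
nondecreasing $\kappa\ge0$ with $\kappa(x)/x\to0$ as $x\to\infty$. The constant $\beta$ still exists, and
$\sup_{x\ge k}(1+\kappa(x))/x$ takes the place of $k^{-\eps}$.
\end{remark}

\section{Markovian BSDEs}\label{sec:markov}

In this section and the next we use Theorem 2.3 of Kazamaki (1994): for an $\R^n$-valued
$H\in\bbH^\BMO$, the process
${\cal E}^H_t=\exp(\int_0^tH_s^TdW_s-\frac12\int_0^t|H_s|^2ds)$ is a martingale.
Let $h$, $F$ and $G$ be deterministic measurable functions with values in $\R^d$, $\R^d$ and $\R^n$, and consider
\begin{equation}\label{markov}
Y_t=h(W_T)+\int_t^Tg(s,W_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,
\end{equation}
where $g(s,x,y,z)=F(s,x,y,z)+zG(s,x,y,z)$.

\begin{theorem}[Cheridito and Nam, 2015, Theorem 2.1]
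Suppose that, for a constant $C$ and a nondecreasing $\rho:\R_+\to\R_+$,
\begin{itemize}
\item[{\rm (A1)}] $|h(x)|\le C$
\item[{\rm (A2)}] $y^TF(s,x,y,z)\le C|y|(1+|y|+|z|)$
\item[{\rm (A3)}] $|G(s,x,y,z)|\le\rho(|y|)(1+|z|)$
\item[{\rm (A4)}] there are predictable functionals $q,r$ on $[0,T]\times C([0,T],\R^n)$ and a triple
$(P,Q,R)\in\bbH^2\times\bbS^2\times\bbH^2$ with $Q_t=q(t,P)$, $R_t=r(t,P)$ and
\begin{align*}
dP_t&=G(t,P_t,Q_t,R_t)\,dt+dW_t,& P_0&=0,\\
dQ_t&=-F(t,P_t,Q_t,R_t)\,dt+R_t\,dW_t,& Q_T&=h(P_T).
\end{align*}
\end{itemize}
Then $(Y_t,Z_t)=(q(t,W),r(t,W))$ solves \eqref{markov} and lies in $\bbS^\infty\times\bbH^\BMO$.
If $R$ is bounded, so is $Z$.
\end{theorem}

\begin{proof}
The driver of the equation for $Q$ satisfies \eqref{oneside} with $\rho=0$. In this case \eqref{X}
holds with $c=0$ and requires no boundedness. So $e^{\alpha t}(|Q_t|^2+2C+1)$ is a local submartingale,
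and a true one because $Q\in\bbS^2$. Its terminal value is bounded, hence so is $Q$.
By Lemma \ref{lem:bound} and (A3), $R$ and $H_t:=-G(t,P_t,Q_t,R_t)$ lie in $\bbH^\BMO$.
Girsanov's theorem makes $P$ a Brownian motion under the equivalent measure ${\cal E}^H_T\cdot\bbP$, and
$$
q(t,P)=h(P_T)+\int_t^Tg\big(s,P_s,q(s,P),r(s,P)\big)\,ds-\int_t^Tr(s,P)\,dP_s .
$$
This identity, the continuity and boundedness of $q(\cdot,P)$, the finiteness of the integrals and any
bound on $r(\cdot,P)$ depend only on the law of $P$. They therefore hold with $W$ in place of $P$,
and $(Y,Z)$ is a bounded solution of \eqref{markov}. By (A2) and (A3), $g$ satisfies \eqref{oneside},
so $Z\in\bbH^\BMO$ by Lemma \ref{lem:bound}.
\end{proof}

\section{Projectable BSDEs}\label{sec:proj}

Fix $a\in\R^d$ and predictable functions $P,Q,R$ of $(s,\omega,u,v)$, where $u\in\R$ and
$v\in\R^{1\times n}$, with values in $\R^d$, $\R$ and $\R^n$. Define
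\begin{align*}
f(s,y,z)&=P(s,a^Ty,a^Tz)+yQ(s,a^Ty,a^Tz)+zR(s,a^Ty,a^Tz),\\
F(s,u,v)&=a^TP(s,u,v)+uQ(s,u,v)+vR(s,u,v).
\end{align*}

\begin{theorem}[Cheridito and Nam, 2015, Theorem 3.2]\label{thm:proj}
Let $\xi$ be bounded and $F$ continuous in $(u,v)$. Suppose that, for a constant $C$ and a nondecreasing
$\rho:\R_+\to\R_+$,
$$
|P(s,u,v)|\le C(1+|u|),\quad|Q(s,u,v)|\le C,\quad|R(s,u,v)|\le C+\rho(|u|)|v|.
$$
Then \eqref{bsde} has a solution in $\bbS^\infty\times\bbH^\BMO$. It is unique in this space if
\begin{equation}\label{lip}
|F(s,u,v)-F(s,u',v')|\le C|u-u'|+C(1+|v|\vee|v'|)|v-v'|.
\end{equation}
\end{theorem}

Like the original proof, ours uses Theorem 2.3 of Kobylanski (2000): a scalar BSDE with bounded terminal
condition has a solution in $\bbS^\infty\times\bbH^2$ if its driver is continuous in $(u,v)$ and bounded in
modulus by $C'(1+|u|)+\rho'(|u|)|v|^2$ for a constant $C'$ and a nondecreasing function $\rho'$.

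\begin{proof}
Let $\zeta$, $p$ and $q$ be bounded, with $p$ and $q$ predictable and $q$ scalar, and let $H\in\bbH^\BMO$. We claim
that in any dimension the linear equation
\begin{equation}\label{linear}
Y_t=\zeta+\int_t^T(p_s+Y_sq_s+Z_sH_s)\,ds-\int_t^TZ_s\,dW_s
\end{equation}
has exactly one bounded solution. Put $\Gamma_t={\cal E}^H_t\exp(\int_0^tq_s\,ds)$. By the product rule,
an It\^o process $Y$ with $Y_T=\zeta$ solves \eqref{linear} if and only if
$\Gamma_tY_t+\int_0^t\Gamma_sp_s\,ds$ is a local martingale. For bounded $Y$ this process is of class (D),
because ${\cal E}^H$ is a martingale. So the only candidate is
$$
Y_t=\Gamma_t^{-1}\E_t\Big[\Gamma_T\zeta+\int_t^T\Gamma_sp_s\,ds\Big].
$$
It is bounded, and it is an It\^o process by martingale representation. This proves the claim.

After $C$ and $\rho$ are enlarged, Lemma \ref{lem:bound} applies both to \eqref{bsde} and to the scalar BSDE with
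terminal condition $a^T\xi$ and driver $F$. By Kobylanski's theorem the latter has a bounded solution $(U,V)$,
and $V\in\bbH^\BMO$ by the lemma. Let $(Y,Z)$ be the bounded solution of \eqref{linear} with $\zeta=\xi$ and
$(p_s,q_s,H_s)=(P,Q,R)(s,U_s,V_s)$. Both $(a^TY,a^TZ)$ and $(U,V)$ solve \eqref{linear} with data
$(a^T\xi,a^Tp,q,H)$, so they coincide. Thus $(Y,Z)$ solves \eqref{bsde}, and $Z\in\bbH^\BMO$ by the lemma.

Under \eqref{lip}, the difference of two bounded solutions $(U,V)$ and $(U',V')$ of the scalar BSDE solves
\eqref{linear} with $\zeta=0$, $p=0$, $|q|\le C$ and $|H|\le C(1+|V|\vee|V'|)$. Hence it vanishes. Any two bounded
solutions of \eqref{bsde} therefore have the same projection and solve the same equation \eqref{linear}, so they are equal.
\end{proof}

\begin{remark}
Continuity of $F$ is not listed in the January 2015 version of Cheridito and Nam's paper, but it enters their proof
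through Kobylanski's theorem and cannot be omitted. Take $d=n=a=1$, $\xi=0$, $Q=R=0$, and let $P=1$ for $u\le0$
and $P=-1$ for $u>0$. For a bounded solution, $Y^2$ would be a submartingale ending at $0$. This forces $Y=0$, which is
incompatible with $f(s,0,z)=1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{B01} Bahlali, K. (2001). Backward stochastic differential equations with locally Lipschitz
coefficient. C. R. Acad. Sci. Paris S\'er. I Math. 333(5), 481--486.
\bibitem{BE13} Briand, P., Elie, R. (2013). A simple constructive approach to quadratic BSDEs with or
without delay. Stoch. Proc. Appl. 123(8), 2921--2939.
\bibitem{CN15} Cheridito, P., Nam, K. (2015). Multidimensional quadratic and subquadratic BSDEs with special
structure. Stochastics 87(5), 871--884. arXiv:1309.6716.
\bibitem{EPQ97} El Karoui, N., Peng, S., Quenez, M.C. (1997). Backward stochastic differential equations in
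finance. Math. Finance 7(1), 1--71.
\bibitem{FHT25} Fan, S., Hu, Y., Tang, S. (2025). Multi-dimensional non-Markovian backward stochastic
differential equations of interactively quadratic generators. Electron. J. Probab. 30, 1--57.
\bibitem{FR11} Frei, C., dos Reis, G. (2011). A financial market with interacting investors: does an
equilibrium exist? Math. Financ. Econ. 4(3), 161--182.
\bibitem{HR19} Harter, J., Richou, A. (2019). A stability approach for solving multidimensional quadratic
BSDEs. Electron. J. Probab. 24, no. 4, 1--51.
\bibitem{HT16} Hu, Y., Tang, S. (2016). Multi-dimensional backward stochastic differential equations of
diagonally quadratic generators. Stoch. Proc. Appl. 126(4), 1066--1086.
\bibitem{JZ22} Jackson, J., \v{Z}itkovi\'c, G. (2022). Existence and uniqueness for non-Markovian triangular
quadratic BSDEs. SIAM J. Control Optim. 60. arXiv:2101.12302.
\bibitem{K94} Kazamaki, N. (1994). Continuous Exponential Martingales and BMO. Lecture Notes in Mathematics
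1579. Springer, Berlin.
\bibitem{K00} Kobylanski, M. (2000). Backward stochastic differential equations and partial differential
equations with quadratic growth. Ann. Probab. 28(2), 558--602.
\bibitem{PP90} Pardoux, E., Peng, S. (1990). Adapted solution of a backward stochastic differential equation.
Systems Control Lett. 14(1), 55--61.
\bibitem{S17} Song, S. (2017). Multi-dimensional BSDEs whose terminal values are bounded and have bounded
Malliavin derivatives. Preprint arXiv:1711.02944.
\bibitem{T08} Tevzadze, R. (2008). Solvability of backward stochastic differential equations with quadratic
growth. Stoch. Proc. Appl. 118(3), 503--515.
\bibitem{XZ18} Xing, H., \v{Z}itkovi\'c, G. (2018). A class of globally solvable Markovian quadratic BSDE
systems and applications. Ann. Probab. 46(1), 491--550.
\end{thebibliography}
\end{document}
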